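\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{center}
{\Large Bounds on the critical behavior of absorbing phase transitions\\
in a symmetry-breaking field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study one-dimensional models with two absorbing states and parity-conserving kinks, in a field that favors one of the two states. For attractive spin models with a drift, we prove that at almost every field strength, however small, the spreading velocity cannot vanish faster than linearly at the transition. This excludes the directed Ising class, whose measured velocity exponent is about 1.48. We also bound the crossover time in a weak field from both sides in terms of the zero-field spreading exponents. One of these bounds holds for the interacting monomer-dimer model itself. It limits the scaling dimension of the field to $y_h\le(1+\delta+\eta)/z\simeq1.12$, below the Monte Carlo estimate $1.21(5)$.
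\end{abstract}

The interacting monomer-dimer (IMD) model of Kim and Park \cite{KP} is a version of the Ziff--Gulari--Barshad surface reaction \cite{ZGB} in which particles of the same species repel each other. On a chain it has two absorbing states related by a symmetry, and the number of kinks between them is conserved modulo 2. Its transition is not of the usual directed percolation (DP) type \cite{DP}. It shares its exponents with several other parity-conserving models \cite{PC}, which form what is now called the directed Ising (DI) class.

Park and Park \cite{PP} added to this model a field $h$ that breaks the symmetry but keeps both absorbing states and the conservation law. Their simulations at $h=0.5$ and $h=0.1$ gave DP exponents, and they concluded that the conservation law alone does not produce DI behavior. Later simulations found the same in other models \cite{Hin,HKPP}.

The weak-field regime has also been measured. The critical line behaves as $h\sim|\Delta|^{\phi}$, where $\Delta$ is the distance from the symmetric critical point. The estimates are $\phi=2.1(1)$ \cite{BB,Routes}, $2.24(10)$ \cite{KHP}, and $1.9(1)$ \cite{OM}. Kwon, Hwang, and Park \cite{KHP} obtained $y_h=1.21(5)$ for the scaling dimension $y_h=\phi/\nu_\perp$ of the field. The zero-field exponents are now known much more precisely \cite{Gr25}, but we know of no proved relation between them and $y_h$. Nor do we know of a proof that an arbitrarily weak field destroys DI behavior.

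A convenient quantity for the second question is the spreading velocity of an active cluster,
\begin{equation}
v\sim|p-p_c|^{\chi},\qquad \chi=\nu_\parallel-\nu_\perp ,
\end{equation}
where $p$ is the control parameter. Numerically, $\chi\simeq0.64$ for DP and $\chi\simeq1.48$ for DI \cite{Gr25}. For the contact process and oriented percolation, Durrett's edge-speed inequality gives $\chi\le1$ \cite{Dur}. Its proof uses additivity, and Gray's extension of the edge methods is for nearest-neighbor spin systems \cite{Gray}. Symmetric spin models with branching kinks are neither additive nor nearest-neighbor.

In this paper we prove three results. Theorem 1 gives $\chi\le1$ for almost every $h>0$, in all finite-range attractive models with a drift. Theorem 2 bounds from below the time that a weak field needs to take effect, and applies to the IMD model. Theorem 3 bounds this time from above in attractive models.

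Theorem 2 adapts the change-of-measure argument of Newman \cite{New}, in the relative-entropy form developed for percolation by Dewan and Muirhead and by Hutchcroft \cite{Ent}. Theorems 1 and 3 use a rescaling of time, which is a familiar way to compare growth processes (see e.g.\ \cite{HP}). The new observation is that, for a drifting cluster, a rescaling of time acts as a displacement. Applying different rescalings to the two edges then controls the width, and additivity is not needed.

We first define the IMD model in continuous time. Each site receives monomer ($A$) attempts at rate $p\in(0,1)$, and each bond receives dimer ($B_2$) attempts at rate $q=1-p$. A monomer adsorbs on a vacancy with no $A$ neighbor (a free vacancy), or on a vacancy between an $A$ and a $B$. A dimer adsorbs on two adjacent vacancies if neither has a $B$ neighbor. An adjacent $A$ and $B$ react and leave at once. The field rejects, with probability $h\in[0,1)$, each monomer attempt on an even free vacancy. The favored absorbing state has monomers on all odd sites, and we start from this state with one monomer removed.

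The spin models have configurations $x\in\{+,-\}^{\mathbb Z}$. Spin $i$ flips from $-$ to $+$ at rate $c_p(i,x)$, and from $+$ to $-$ at rate $(1-h)c_p(i,x)$. As in \cite{PP}, the field rejects a fraction $h$ of the moves toward the unfavored state. A kink is a bond with unequal spins, so kinks are conserved modulo 2 for every $h$. The parameter $p$ ranges over a compact interval, and we use the following conditions.
\begin{itemize}
\item[(i)] The rates $c_p$ are translation invariant, of finite range, and unchanged when all spins are reversed. They vanish in the two uniform states.
\item[(ii)] The model is attractive: $c_p(i,x)$ does not decrease when the set of spins that disagree with $x_i$ is enlarged.
\item[(iii)] There is a constant $\kappa$ such that $c_{p'}\le e^{\kappa|p-p'|}c_p$ for all $p,p'$.
\item[(iv)] There is a drift $u>0$: for every $p$, if $h=0$ and the $-$ spins initially fill $[0,\infty)$, the position $L_t$ of the leftmost $-$ spin satisfies $\liminf L_t/t\ge u$ almost surely.
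\end{itemize}
An explicit family with these properties is given after Theorem 1.

Let $D_t=D_t^{p,h}$ be the set of $-$ spins. Unless stated otherwise, we start from a single defect, $D_0=\{0\}$. We call $(p,h)$ active if $D_t$ stays nonempty forever with positive probability.

We need two standard facts about finite-range spin systems. The first is the comparison theorem \cite[Theorem III.1.5]{Lig}. Consider two systems such that, whenever $D'\subset D$, each site outside $D$ joins $D$ at least as fast as it joins $D'$, and each site of $D'$ leaves $D'$ at least as fast as it leaves $D$. Then they can be coupled so that $D'\subset D$ is preserved. The second is the Harris inequality \cite{Har}, \cite[Theorem II.2.14]{Lig}. In an attractive system with a deterministic initial state, any two events that are increasing in $D_t$ are positively correlated.

\medskip\noindent
{\bf Lemma.} {\it Assume (i) and (ii), and let $s>0$ satisfy
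\begin{equation}\label{cond}
c_p\le s\,c_{p'},\qquad s(1-h')\,c_{p'}\le(1-h)\,c_p .
\end{equation}
If $D_0^{p',h'}\subset D_0^{p,h}$, there is a coupling in which $D_{st}^{p',h'}\subset D_t^{p,h}$ for all $t$. For $p'=p$, this applies to every $s$ with $1\le s\le(1-h)/(1-h')$.}

\smallskip\noindent
{\it Proof.} The process $t\mapsto D_{st}^{p',h'}$ loses sites at rate $sc_{p'}$ and gains them at rate $s(1-h')c_{p'}$. By (\ref{cond}), the hypotheses of the comparison theorem hold when the two configurations are equal. By (ii), they then hold whenever the configurations are ordered. \hfill$\square$
\medskip

The coupling depends on $s$. We will therefore use each value of $s$ to estimate a separate probability.

Let $h_c(p)$ be the supremum of the fields at which $(p,h)$ is active, with $h_c(p)=0$ if there are none. By the Lemma with $s=1$, the system is active for $h<h_c(p)$ and inactive for $h>h_c(p)$. Put $W_t=\max D_t-\min D_t$, with $W_t=0$ after extinction, and define
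\begin{equation}
v(p,h)=\limsup_{t\to\infty}W_t/t .
\end{equation}

This velocity is almost surely constant on the event of survival. Indeed, suppose that the event $G=\{\limsup W_t/t\ge w\}$, with $w>0$, has probability $g>0$. By attractiveness and translation invariance, its probability is at least $g$ from every finite nonempty initial set. As long as the cluster is alive, the conditional probability of $G$ given the history is therefore at least $g$. By L\'evy's zero--one law, $G$ occurs almost surely on survival.

\medskip\noindent
{\bf Theorem 1.} {\it Assume (i)--(iv).

(a) For every $p$ and every $0\le h<h_c(p)$,
\begin{equation}\label{main}
v(p,h)\ge u\,[\,h_c(p)-h\,].
\end{equation}

(b) For Lebesgue-almost every $h\in(0,1)$, only finitely many transition points $p_c$ are met as $p$ varies. Each has an active and an inactive side. On the active side, close to $p_c$,
\begin{equation}\label{lin}
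v(p,h)\ge C\,|p-p_c|
\end{equation}
for some $C>0$. In particular, $\chi\le1$ whenever this exponent exists.}

\smallskip\noindent
{\it Proof.} (a) Fix $p$, choose $h<h'<h_c(p)$, and put $\sigma=(1-h)/(1-h')>1$. At the stronger field $h'$ the defect survives with some probability $\theta>0$. Let $m(t)$ be a median of $\min D_t^{p,h'}$, conditioned on survival forever. Then $D_t^{p,h'}$ meets each of the half-lines $(-\infty,m(t)]$ and $[m(t),\infty)$ with probability at least $\theta/2$. By the Lemma, this cluster can be placed inside the zero-field process of condition (iv). Hence
\begin{equation}\label{med}
\liminf_{t\to\infty}m(t)/t\ge u .
\end{equation}

Now consider the cluster at the weaker field $h$. By the Lemma with $s=1$, the set $D_t^{p,h}$ meets $(-\infty,m(t)]$ with probability at least $\theta/2$. By the Lemma with $s=\sigma$, it meets $[m(\sigma t),\infty)$ with probability at least $\theta/2$. Both events are increasing in $D_t^{p,h}$, so the Harris inequality gives
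\begin{equation}\label{width}
{\rm Prob}\big[\,W_t\ge m(\sigma t)-m(t)\,\big]\ge\theta^2/4 .
\end{equation}

Take $0<w<(\sigma-1)u$ and $t_k=\sigma^k$. If $m(t_{k+1})-m(t_k)<wt_k$ for all large $k$, summation gives $m(t_k)\le{\rm const}+wt_k/(\sigma-1)$, which contradicts (\ref{med}). So by (\ref{width}) there are infinitely many $k$ for which the event $W_{t_k}\ge wt_k$ has probability at least $\theta^2/4$. By Fatou's lemma, infinitely many of these events occur with probability at least $\theta^2/4$. Thus $v(p,h)\ge w$, and so
\[
v(p,h)\ge(\sigma-1)u\ge u(h'-h).
\]
Letting $h'\uparrow h_c(p)$ proves (\ref{main}).

(b) We first show that $h_c$ is Lipschitz continuous. Given $p$ and $p'$, put $s=e^{\kappa|p-p'|}$. We claim that
\begin{equation}\label{lip}
1-h_c(p)\le s^2\,[1-h_c(p')].
\end{equation}
This is trivial if the right side is at least 1. Otherwise, take $h'<h_c(p')$ so close to $h_c(p')$ that $h=1-s^2(1-h')$ is positive. By (iii), both inequalities in (\ref{cond}) hold. Since $(p',h')$ is active, so is $(p,h)$. Letting $h'\uparrow h_c(p')$ gives (\ref{lip}). It follows that
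\[
h_c(p')-h_c(p)\le1-s^{-2}\le2\kappa|p-p'|,
\]
and the same holds with $p$ and $p'$ exchanged.

A Lipschitz function $f$ on an interval is differentiable almost everywhere, and the image of any measurable set $S$ has measure at most $\int_S|f'|$ \cite{EG}. Apply this to $f=h_c$, with $S$ consisting of the two endpoints and all points where $h_c'$ is zero or does not exist. Then $h_c(S)$ has measure zero.

Fix $h\in(0,1)$ outside $h_c(S)$. By continuity of $h_c$, a transition can occur only where $h_c(p_c)=h$. At each such point $h_c'(p_c)$ exists and is nonzero. These points are therefore isolated, and by compactness they are finite in number. The function $h_c(p)-h$ changes sign at each of them. On the positive side, close to $p_c$, inequality (\ref{main}) gives (\ref{lin}) with $C=u|h_c'(p_c)|/2$. \hfill$\square$
\medskip

The exceptional fields in (b) are those at which the line of constant $h$ fails to cross the critical line transversally. If the transition is crossed by changing the field, part (a) gives a linear bound at {\em every} critical point with $h>0$. At $h=0$, part (a) reads
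\begin{equation}\label{cusp}
h_c(p)\le v(p,0)/u .
\end{equation}
Hence $\phi\ge\chi$, where $\chi$ is now the velocity exponent of the symmetric model. This needs no crossover scaling assumption. A symmetric transition with $\chi>1$ is thus possible only if the critical line is tangent to the axis $h=0$.

As an example, let $k$ be the number of spins among $i-r,\dots,i-1$ that disagree with spin $i$, and put
\begin{equation}\label{ex}
c_p=p\,\frac kr+(1-p)\,{\bf 1}_{\{k\ge1\}},\qquad 0\le p\le1 .
\end{equation}
This is a one-sided version of the affine voter model, which is dual to a parity-conserving system of branching and annihilating particles \cite{SS}. Conditions (i) and (ii) are immediate, and (iii) holds with $\kappa=r$. The leftmost $-$ spin flips at rate 1 and no spin to its left can flip, so (iv) holds with $u=1$.

For large $r$ this family has a transition at every sufficiently small field. At $p=1$, a finite cluster has equally many $(+,-)$ and $(-,+)$ pairs at each separation. The number of $-$ spins therefore moves up and down by one with relative rates $1-h$ and 1. It reaches zero almost surely, so $h_c(1)=0$.

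At $p=0$ we compare with a contact process, as is usual for threshold voter models \cite{CD}. Let $r=2n$, divide the chain into blocks of $n$ sites, and call a block occupied if it meets $D_t$. An occupied block empties at rate at most 1. An empty block directly to the right of an occupied one becomes occupied at rate $n(1-h)$. The occupied blocks thus dominate a one-sided contact process, which survives when its infection rate exceeds a finite value $\lambda_*$ \cite{HL}. Hence $h_c(0)\ge1-\lambda_*/n$. For any fixed $n>\lambda_*$, the model (\ref{ex}) then has a transition in $p$ at every field $0<h<1-\lambda_*/n$.

We turn next to the crossover at the symmetric critical point. Fix $p$, and let $P_h(t)$ be the probability that the system started from one defect has not been absorbed by time $t$. Let $N(t)$ be the zero-field mean, over all runs, of the number of $B$ particles in the IMD model or of kinks in a spin model.

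\medskip\noindent
{\bf Theorem 2.} {\it For the IMD model, and for every spin model satisfying (i), there is a constant $C$ such that, for all $t\ge0$ and $0\le h\le1/2$,}
\begin{equation}\label{ent}
\Big(\sqrt{P_h(t)}-\sqrt{P_0(t)}\Big)^2\le C h^2\Big(1+\int_0^{t+1}N(s)\,ds\Big).
\end{equation}

\noindent
{\it Proof.} The region disturbed by the defect grows at most at a bounded rate, so the process is a nonexplosive Markov chain on a countable set. Call a move sensitive if the field multiplies its rate by $1-h$. Let $k_t$ be the number of sensitive moves up to time $t$, and let $\Lambda_t$ be the time integral of their total zero-field rate. Brackets denote zero-field averages. Then $\langle k_t\rangle=\langle\Lambda_t\rangle=:K(t)<\infty$.

The likelihood of a history in the field $h$, relative to zero field, is $Z=(1-h)^{k_t}e^{h\Lambda_t}$. Therefore $\langle Z\rangle=1$ and
\[
-\langle\ln Z\rangle=[-\ln(1-h)-h]\,K(t)\le h^2K(t).
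\]
Let $I$ be the indicator of survival to time $t$, so that $P_h(t)=\langle ZI\rangle$ and $P_0(t)=\langle I\rangle$. The triangle inequality in $L^2$ and the bound $\sqrt Z\ge1+\frac12\ln Z$ give
\begin{equation}\label{hel}
\Big(\sqrt{P_h(t)}-\sqrt{P_0(t)}\Big)^2\le\big\langle(\sqrt Z-1)^2\big\rangle
=2-2\big\langle\sqrt Z\big\rangle\le h^2K(t).
\end{equation}

It remains to bound $K(t)$. In a spin model, flips occur only within a fixed distance of a kink, so $K(t)\le C\int_0^tN(s)\,ds$.

In the IMD model, let $d_t$ be the number of dimers adsorbed up to time $t$. At most $2d_t$ monomers have reacted by then. Monomers never remain adjacent, and far from the defect they occupy the odd sites. Their number can therefore exceed its initial value by at most one. Thus $k_t\le1+2d_t$. Moreover, $\langle d_t\rangle=q\int_0^t\langle F_s\rangle\,ds$, where $F_s$ counts the bonds on which a dimer can adsorb.

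Suppose that $(i,i+1)$ is such a bond at time $s$. Consider the event that, in the next unit of time, it receives exactly two dimer attempts and no other attempt involves the sites $i-2,\dots,i+3$. This event has probability $\frac12q^2e^{-6p-7q}\ge\frac12q^2e^{-7}$. When it occurs, the first dimer adsorbs. If one of its atoms fails to react, that atom stays. If both react, the sites $i-1,\dots,i+2$ become vacant, and the second dimer adsorbs and stays. In either case the bond carries a $B$ at time $s+1$.

Each $B$ lies on two bonds, so $\frac12q^2e^{-7}\langle F_s\rangle\le2N(s+1)$. Therefore
\[
K(t)\le1+\frac{8e^7}{q}\int_0^{t+1}N(s)\,ds ,
\]
and (\ref{ent}) follows from (\ref{hel}). \hfill$\square$
\medskip

For a bound in the other direction, fix a frame velocity $w>0$. Let $R^2(t)$ be the zero-field mean of $\max_{i\in D_t}(i-wt)^2$ over the runs alive at time $t$.

\medskip\noindent
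{\bf Theorem 3.} {\it For every spin model satisfying (i) and (ii), and all $t>0$ and $0<h<1$,}
\begin{equation}\label{up}
P_h(t)\le\frac{4}{(wht)^2}\Big[P_0(t)R^2(t)+P_0(t')R^2(t')\Big],\qquad t'=(1-h)t .
\end{equation}

\noindent
{\it Proof.} Put $a=w(1-h/2)t$. If $D_t^{p,h}$ is nonempty, it meets $(-\infty,a]$ or $[a,\infty)$. By the Lemma with $s=1$, the first event is no more likely for $D_t^{p,h}$ than for $D_t^{p,0}$. By the Lemma with $s=1/(1-h)$, the second is no more likely for $D_t^{p,h}$ than for $D_{t'}^{p,0}$. Since $wt-a=a-wt'=wht/2$, Chebyshev's inequality bounds these two zero-field probabilities by the two terms of (\ref{up}). \hfill$\square$
\medskip

Theorems 2 and 3 involve no scaling hypothesis. To express them in terms of exponents, suppose that at the symmetric critical point
\begin{equation}\label{exps}
P_0(t)=t^{-\delta+o(1)},\qquad N(t)=t^{\eta+o(1)},\qquad R^2(t)=t^{z+o(1)},
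\end{equation}
with $\eta>-1$ and $z<2$. The last relation is needed only with Theorem 3, where $w>0$ is taken to be the velocity of the critical cluster. As in \cite{PP}, $z$ is the spreading exponent $2\nu_\perp/\nu_\parallel$.

Dividing by $P_0(t)$, the right side of (\ref{ent}) becomes $h^2t^{1+\delta+\eta+o(1)}$ and that of (\ref{up}) becomes $h^{-2}t^{z-2+o(1)}$. So if $h\to0$ with $t$ proportional to $h^{-b}$, $b>0$, then
\begin{eqnarray}
P_h(t)/P_0(t)\to1 &\mbox{for}& b<2/(1+\delta+\eta),\label{one}\\
P_h(t)/P_0(t)\to0 &\mbox{for}& b>2/(2-z).\label{zero}
\end{eqnarray}
In the standard crossover scaling form, this ratio tends to a nonconstant function of $h^{\mu_\parallel}t$ (cf.\ \cite{Routes}). The crossover time exponent must therefore satisfy
\begin{equation}\label{window}
\frac{2}{1+\delta+\eta}\le\mu_\parallel\le\frac{2}{2-z}.
\end{equation}
The first inequality holds for the IMD model and for all spin models satisfying (i). The second holds for attractive spin models with a drift.

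Neither inequality can be made strict in this generality. For $r=1$, the model (\ref{ex}) has two kinks that hop to the right at rate 1 until they meet. Then $\delta=1/2$, $\eta=-1/2$, and $z=1$, so both sides of (\ref{window}) equal 2.

The other crossover exponents are $y_h=2/(z\mu_\parallel)$ and $\phi=\nu_\parallel/\mu_\parallel$. Table 1 lists the resulting bounds, evaluated with Grassberger's DI exponents \cite{Gr25}. For the IMD model,
\begin{equation}
y_h\le\frac{1+\delta+\eta}{z}\simeq1.121 .
\end{equation}
The older branching-walk exponents tabulated in \cite{PP} give nearly the same bound, $1.126(3)$. The whole quoted error interval of the estimate $y_h=1.21(5)$ \cite{KHP} lies above it. The published values of $\phi$ fall in the allowed range, the largest of them at its edge.

In summary, in attractive models with a drift, almost every symmetry-breaking field forces $\chi\le1$, although the kinks remain conserved modulo 2. This is far from the DI value $1.48$. For these models, the loss of DI behavior that Park and Park observed at two field strengths thus holds down to arbitrarily weak fields. We have also bounded the crossover exponent by zero-field exponents, with a bound for the IMD model that is sharp enough to correct the published value of $y_h$.

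Several points remain open. We have not shown that the exponents at $h>0$ equal those of DP, and the DI values used for comparison come from simulations. Theorems 1 and 3 do not cover the IMD model, and they give no exponent bound for mirror-symmetric models. To apply the second inequality in (\ref{window}) to the whole DI class, one must assume that this class contains an attractive model with a drift, such as (\ref{ex}). The similar behavior found for the one-sided and two-sided versions of a related voter model \cite{SV} supports this assumption, but it has not been proved.

\newpage
\begin{center}
{\Large\bf Table Caption}
\end{center}
\begin{description}
\item[Table 1:] Bounds on the crossover exponents, compared with published Monte Carlo estimates \cite{BB,Routes,KHP,OM}. The inputs are $\delta=0.28719(5)$, $\eta=0.0000(1)$, $2/z=1.74106(3)$, and $\nu_\parallel=4\beta/z\simeq3.48$ with $\beta=1.000$, all from \cite{Gr25}. Starred bounds follow from Theorem 3 and require an attractive model with a drift. The others follow from Theorem 2 and apply to the IMD model.
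\end{description}
\begin{center}
\small
\begin{tabular}{cccc}
\hline\hline
exponent & lower bound & upper bound & Monte Carlo\\ \hline
$\mu_\parallel$ & $2/(1+\delta+\eta)\simeq1.554$ & $2/(2-z)\simeq2.349^{*}$ & ---\\
$y_h$ & $(2-z)/z\simeq0.741^{*}$ & $(1+\delta+\eta)/z\simeq1.121$ & $1.21(5)$\\
$\phi$ & $\nu_\parallel(2-z)/2\simeq1.48^{*}$ & $\nu_\parallel(1+\delta+\eta)/2\simeq2.24$ & $1.9(1)$ to $2.24(10)$\\
\hline\hline
\end{tabular}
\end{center}

\end{document}
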